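\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title[A quantitative Artin--Davenport theorem]{Cubic forms and a quantitative version of the Artin--Davenport conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that every integral cubic form in $n$ variables has $\gg P^{n-9}$ integer zeros of height at most $P$, which answers a question of Wooley. The exponent improves to $n-8-\ve$ unless the form is equivalent to an anisotropic form in nine variables. Both exponents are best possible.
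\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Over a finite field, Chevalley's theorem on the existence of a solution has a quantitative companion, due to Warning \cite{War}. On equating coefficients, both results pass to the ring $\FF_q[t]$. The first shows that a cubic form in $n\geq 10$ variables has a non-trivial zero. The second shows that it has $\gg P^{n-9}$ zeros of absolute value at most $P$, however singular it may be.

Over $\ZZ$ the first statement is the conjecture of Artin and Davenport. Heath-Brown \cite{HB10} proved it for non-singular forms, and Browning and Vishe \cite{BV} extended his theorem to all number fields. For arbitrary forms over $\QQ$ it has recently been settled by Bonolis, Browning, Glas and Wang \cite{BBGW}. The aim of this paper is to prove the second statement over $\ZZ$. For a cubic form $F\in\ZZ[x_1,\dots,x_n]$, let
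\[
N_F(P)=\#\{x\in\ZZ^n: |x|\leq P,\ F(x)=0\}.
\]

\begin{theorem}\label{t:9}
Let $F\in\ZZ[x_1,\dots,x_n]$ be any cubic form. Then $N_F(P)\gg P^{n-9}$ for $P\geq 1$.
\end{theorem}

This answers a question of Wooley, for which we refer to \cite{KR} and to the open problems in \cite[\S 1]{BBGW}. The closest earlier result is due to Kumaraswamy and Rome \cite{KR}, who obtain this bound when $n\geq 39$ and the hypersurface $F=0$ is not a cone.

The exponent is optimal. Indeed, let $\mathrm{N}$ be the norm form of a cubic field and let $p$ be an inert prime. Then
\[
\mathrm{N}(x_1,x_2,x_3)+p\,\mathrm{N}(x_4,x_5,x_6)+p^2\,\mathrm{N}(x_7,x_8,x_9)
\]
is anisotropic, meaning that it has no non-trivial rational zero. Viewed as a form in $n\geq 9$ variables, it has $N_F(P)\asymp P^{n-9}$. We shall see that anisotropic nonary forms give the only extremal examples, and that they are separated from all other forms by a full power of $P$.

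\begin{theorem}\label{t:8}
Let $F\in\ZZ[x_1,\dots,x_n]$ be a cubic form which is not equivalent under $\mathrm{GL}_n(\QQ)$ to an anisotropic form in $x_1,\dots,x_9$. Then $N_F(P)\gg P^{n-8-\ve}$ for any $\ve>0$.
\end{theorem}

Setting $x_9=0$ in the example shows that the exponent $n-8$ is also optimal.

The known existence theorems for general cubic forms, by Davenport \cite{Dav}, Heath-Brown \cite{HB14} and Bonolis, Browning, Glas and Wang \cite{BBGW}, all rest on a dichotomy. Either the circle method applies, or the geometry of $F$ supplies a zero. In the second case the argument stops as soon as one zero has been found. The difficulty can be located using the invariant $h(F)$, which is the least codimension of a rational subspace on which $F$ vanishes. Clearly $N_F(P)\gg P^{n-h(F)}$. The circle method gives $N_F(P)\gg P^{n-3}$ when $h(F)\geq 17$, by Davenport and Lewis \cite{DL}, and when $h(F)\geq 14$, by Bernert \cite{Ber}. The problem is therefore to treat $9\leq h(F)\leq 13$, for every $n$ and with no control over the singular locus.

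Our main tool is the following result. We call $F$ \emph{non-degenerate} if it is not equivalent to a form in fewer variables, and we put
\[
\nu(F)=\liminf_{P\to\infty}\frac{\log N_F(P)}{\log P}.
\]

\begin{theorem}\label{t:tool}
Let $F$ be a non-degenerate cubic form over $\QQ$ in $n$ variables.
\begin{enumerate}
\item[(i)] Suppose that $F$ has a non-trivial rational zero. Then
\[
\nu(F)\geq \frac{3n-10}{5}\quad\text{if } h(F)\geq 6,\qquad
\nu(F)\geq \frac{7n-24}{11}\quad\text{if } h(F)\geq 11.
\]
\item[(ii)] Suppose that $F$ vanishes on a subspace of $\QQ^n$ of dimension $4$. Then $\nu(F)\geq n-8$.
\end{enumerate}
\end{theorem}

It is classical that $F$ becomes linear in one variable on a tangent hyperplane. In the same way it becomes linear in two variables on the intersection of the tangent hyperplanes along a line. Solving for these variables produces zeros, but their height is far too large. We reduce it by forcing the coefficients of the linear equation to have a large common factor. We are free to choose this factor, and so we may take it to be a prime or a prime power. This is carried out in \S\ref{s:one} and \S\ref{s:two}. In \S\ref{s:four} we show that if a subspace as in (ii) contains no suitable line, then $F$ has a section of small codimension that is governed by one fixed quadratic form. The use of linear subspaces to fibre a cubic equation into quadratic or linear ones goes back at least to Watson \cite{Wat}, and it also underlies \cite{KR}.

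We should be clear about what is not achieved. We make no progress on Colliot-Th\'el\`ene's conjecture that the Hasse principle holds for non-singular cubic forms in $n\geq 5$ variables, which is known over $\QQ$ for $n\geq 9$ by Hooley \cite{Hoo}. Nor do we reach the exponent $n-3$ that one expects for non-degenerate forms with $n\geq 10$. We work over $\QQ$ because the results of \cite{Ber} and \cite{BBGW} are used in the final deduction.

\section{Technical preliminaries}\label{s:prelim}

All implied constants may depend on the forms under discussion and on the small parameters $\ve,\eta>0$. Subspaces are vector subspaces and are rational unless we say otherwise. In particular, a \emph{plane} is a rational subspace of dimension $2$. Given a cubic form $F$ on $V=\QQ^n$, we write $T$ for the symmetric trilinear form with $T(x,x,x)=F(x)$. Thus $F$ is non-degenerate if and only if $T(y,\cdot,\cdot)\neq 0$ for all non-zero $y\in V$.

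The number $\nu(F)$ is unchanged by rational changes of variables and by scaling $F$. In bounding it from below we may count rational zeros with bounded denominators. For any subspace $W\subseteq V$ we have
\begin{equation}\label{eq:basic}
\nu(F)\geq \nu(F|_W),\qquad h(F|_W)\geq h(F)-\codim W,\qquad \nu(F)\geq n-h(F).
\end{equation}

\subsection{Results on cubic forms}

We will use four theorems from the literature.

\begin{lemma}\label{l:known}
Let $F$ be a cubic form over $\QQ$ in $n$ variables.
\begin{enumerate}
\item[(i)] If $n\geq 10$ then $F$ has a non-trivial rational zero.
\item[(ii)] If $F$ is non-degenerate and $h(F)\geq 14$ then $N_F(P)\gg P^{n-3}$.
\item[(iii)] If $n\geq 4$ and $F$ is non-degenerate, absolutely irreducible and has a non-trivial rational zero, then its rational zeros are Zariski dense in $F=0$.
\item[(iv)] If $F$ vanishes on a subspace of $\Qbar^n$ of codimension $r$, then $h(F)\leq 3r$.
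\end{enumerate}
\end{lemma}

Part (i) is \cite[Thm.~1.1]{BBGW} and part (ii) follows from the asymptotic formula in \cite{Ber}. For part (iii) see \cite[Prop.~1.3]{CTS} and \cite{Kol}. Part (iv) is due to Kazhdan and Polishchuk \cite{KP}.

\subsection{Quadratic forms}

The next observation is implicit in \cite{Dav}; see also \cite[\S 3]{BBGW}.

\begin{lemma}\label{l:tangent}
Let $M(v)$ be a symmetric matrix of linear forms in $v$. Let $Y$ be an affine variety, and let $v_0$ be a smooth point of $Y$ at which $\rank M$ attains its maximum on $Y$. Then $y^tM(v)y'=0$ for all $y,y'\in\ker M(v_0)$ and all $v$ tangent to $Y$ at $v_0$.
\end{lemma}

\begin{proof}
We may suppose that $M(v_0)=\mathrm{diag}(M_0,0)$, with $M_0$ invertible of size $\rho$. For $i,j>\rho$, the minor with rows $1,\dots,\rho,i$ and columns $1,\dots,\rho,j$ vanishes on $Y$. Its derivative at $v_0$ in the direction $v$ is $(\det M_0)M(v)_{ij}$.
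\end{proof}

We also need small representations by a fixed ternary form.

\begin{lemma}\label{l:ternary}
Let $Q$ be a non-singular ternary quadratic form over $\QQ$. There exist $k_0\in\QQ^*$ and a finite set $S$ of primes with the following property. Let $k\in\QQ^*$ have bounded denominator, and suppose that $k/k_0$ is positive and is a square in $\QQ_p$ for each $p\in S$. Then $Q(y)=k$ for some $y\in\QQ^3$ with bounded denominator and $|y|\ll |k|^{1/2}$.
\end{lemma}

\begin{proof}
If $Q$ is isotropic we may assume that $Q=k_0(y_1y_2+y_3^2)$. We then take $S=\emptyset$ and
\[
y_1=1,\qquad y_3=\lfloor (k/k_0)^{1/2}\rfloor,\qquad y_2=k/k_0-y_3^2.
\]

If $Q$ is anisotropic, let $k_0$ be any non-zero value of $Q$ and let $S$ be the set of primes at which $Q$ is anisotropic. After multiplying by a fixed square we may assume that $k\in\ZZ$. The Hasse--Minkowski theorem gives $y\in\QQ^3$ with $Q(y)=k$. This vector lies in a lattice that is maximal among those on which $Q$ takes integer values. Such lattices form a single genus, and so they fall into finitely many isometry classes \cite[\S\S 82, 91, 103]{OM}. After applying a rational isometry we therefore have $y\in M^{-1}\ZZ^3$, with $M$ depending only on $Q$. Finally, $\mathrm{O}_Q(\RR)$ acts transitively on each of the sets $Q=\pm1$, and $\mathrm{O}_Q(\ZZ)$ is cocompact in it because $Q$ is anisotropic \cite{BHC}. Hence some $\mathrm{O}_Q(\ZZ)$-translate of $y$ has size $O(|k|^{1/2})$.
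\end{proof}

\subsection{Varieties over finite fields}

\begin{lemma}\label{l:primes}
Let $f\in\ZZ[z_1,\dots,z_N]$ be non-constant and let $E$ be a number field. For large $D$ there are $\gg D/\log D$ primes $p\in(D,2D]$ which split completely in $E$ and for which $f$ has $\gg p^{N-1}$ zeros modulo $p$.
\end{lemma}

\begin{proof}
Enlarge $E$ so that $f$ has an absolutely irreducible factor over $E$. For large $p$ splitting completely in $E$, this factor reduces to an absolutely irreducible polynomial over $\FF_p$. Now apply the Lang--Weil estimate and the Chebotarev density theorem.
\end{proof}

Given a closed subscheme $Y\subseteq\AA^N_\ZZ$, put
\[
S_p(a)=\sum_{z\in Y(\FF_p)}e^{2\pi i\, a\cdot z/p}.
\]
The following is a special case of the stratification theorem of Fouvry and Katz \cite[Thm.~1.1]{FK}, which builds on work of Katz and Laumon.

\begin{lemma}\label{l:strata}
Suppose that $\dim Y_\QQ\leq m$. There are closed subschemes $\AA^N_\ZZ=X_0\supseteq X_1\supseteq\dots\supseteq X_N$, with $X_j$ of relative dimension at most $N-j$, such that
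\[
S_p(a)\ll p^{(m+j-1)/2}
\]
whenever $1\leq j\leq N$ and $a\notin X_j(\FF_p)$.
\end{lemma}

For large $p$ and $1\leq H\leq p$, we also have the standard bound \cite[Lemma 4]{BH}
\begin{equation}\label{eq:box}
\#\{a\in\ZZ^N:|a|\leq H,\ a \bmod p\in X_j(\FF_p)\}\ll H^{N-j}.
\end{equation}

\section{Forms with one linear variable}\label{s:one}

In this section we establish Theorem \ref{t:tool}(i). Let
\[
G(t,z)=tq(z)+c(z),
\]
where $q$ and $c$ are integral forms of degrees $2$ and $3$ in $z=(z_1,\dots,z_N)$. Let $Y\subseteq\AA^N_\ZZ$ be the scheme $q=c=0$.

\begin{lemma}\label{l:irred}
If $\rank q\geq 5$ and $h(G)\geq 5$, then $Y_{\Qbar}$ is integral of dimension $N-2$. If $\rank q\geq 7$ and $h(G)\geq 10$, then every section of $Y_{\Qbar}$ by a hyperplane through the origin is integral of dimension $N-3$.
\end{lemma}

\begin{proof}
When $\rank q\geq 5$, the graded ring $\Qbar[z]/(q)$ is a unique factorisation domain \cite[Ex.~II.6.5]{Har}. We must show that $c$ is a prime element of it. If not, then $c$ is zero in this ring or has a linear factor. In the first case let $U=\QQ^N$. In the second case $c$ has at most three linear factors up to scalars, and these are permuted by the Galois group. Their common kernel $U$ is then a rational subspace of codimension at most $3$. In either case $c=\ell q$ on $U$ for a linear form $\ell$, which may be taken to be rational. Thus $G$ vanishes when $z\in U$ and $t=-\ell(z)$. This gives $h(G)\leq 4$, a contradiction.

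For the second part, note that $q$ has rank at least $5$ on any hyperplane $a\cdot z=0$. If $c$ were not prime in $\Qbar[z]/(a\cdot z,q)$, we could write
\[
c=\ell q+\ell'q'+(a\cdot z)q''
\]
over $\Qbar$, with $\ell,\ell'$ linear. Then $G$ would vanish on the space $t+\ell=\ell'=a\cdot z=0$, and Lemma \ref{l:known}(iv) would give $h(G)\leq 9$.
\end{proof}

We now count points of $Y(\FF_p)$ in small boxes by the method of Fouvry \cite{Fou}, and convert them into zeros of $G$.

\begin{lemma}\label{l:one}
If $\rank q\geq 5$ and $h(G)\geq 5$, then $\nu(G)\geq (3N-4)/5$. If $\rank q\geq 7$ and $h(G)\geq 10$, then $\nu(G)\geq (7N-10)/11$.
\end{lemma}

\begin{proof}
Put $r=4$ in the first case and $r=5$ in the second. Geometric integrality and the dimension of fibres are constructible conditions, so the conclusions of Lemma \ref{l:irred} hold over $\overline{\FF}_p$ for all large $p$. In particular
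\[
S_p(0)=p^{N-2}+O(p^{N-5/2}).
\]
Let $a\not\equiv 0\pmod p$ and let $Y_a$ be the section of $Y$ by $a\cdot z=0$. Since $Y$ is a cone, averaging over the multiples of $z$ gives
\[
(p-1)S_p(a)=p\,\#Y_a(\FF_p)-\#Y(\FF_p).
\]
The prime ideal $(q,c)$ contains no linear form, whence $\#Y_a(\FF_p)\ll p^{N-3}$. When $r=5$ the Lang--Weil estimate improves this to $\#Y_a(\FF_p)=p^{N-3}+O(p^{N-7/2})$. In both cases we obtain
\begin{equation}\label{eq:pointwise}
S_p(a)\ll p^{N-1-r/2}.
\end{equation}

Let $\eta>0$ be small, let $D$ be large, and put
\[
Z=D^{1/2+1/r+2\eta},\qquad H=D^{1/2-1/r-\eta}.
\]
Fix a non-zero smooth function $w\geq 0$ on $\RR^N$, with compact support on which $q$ does not vanish. For a prime $p\in(D,2D]$, Poisson summation yields
\begin{equation}\label{eq:poisson}
\sum_{\substack{z\in\ZZ^N\\ p\mid q(z),\ p\mid c(z)}}w(z/Z)
=\Big(\frac Zp\Big)^N\sum_{a\in\ZZ^N}S_p(a)\,\widehat w(Za/p).
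\end{equation}
The terms with $|a|>H$ are negligible, since $ZH/p\gg D^\eta$. For $0<|a|\leq H$ we use \eqref{eq:pointwise} if $a\in X_{N-r}(\FF_p)$. Otherwise $a$ lies in $X_{N-i}(\FF_p)\setminus X_{N-i+1}(\FF_p)$ for some $r<i\leq N$, and Lemma \ref{l:strata} gives $S_p(a)\ll p^{N-1-i/2}$. It follows from \eqref{eq:box} that
\[
\sum_{0<|a|\leq H}|S_p(a)|\ll p^{N-1}\sum_{i=r}^N\Big(\frac{H}{p^{1/2}}\Big)^i\ll p^{N-2-r\eta}.
\]
Hence the term $a=0$ dominates, and \eqref{eq:poisson} is $\gg Z^Np^{-2}$. Summing over $p$, we find $\gg Z^N/(D\log D)$ pairs $(p,z)$ with $|z|\ll Z$ and $q(z)\neq 0$, such that $p$ divides both $q(z)$ and $c(z)$.

Each pair gives an integer zero
\[
\big(-c(z)/p,\ kz\big),\qquad k=q(z)/p,
\]
of $G$, of height $O(Z^3/D)$. Here $k$ divides the non-zero vector $kz$, and the pair $(p,z)$ is determined by $k$ and $kz$. Thus each zero arises $O(D^\ve)$ times. Letting $\ve$ and $\eta$ tend to $0$, we conclude that
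\[
\nu(G)\geq\frac{N(1/2+1/r)-1}{1/2+3/r}=\frac{(r+2)N-2r}{r+6},
\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tool}(i)]
The form $F$ is absolutely irreducible, since otherwise Lemma \ref{l:known}(iv) would give $h(F)\leq 3$. Let $\rho$ be the maximal rank of $T(x,\cdot,\cdot)$ on the variety $F=0$. By Lemma \ref{l:known}(iii) this rank is attained at a non-singular rational zero $x$. Let $K$ be the kernel of $T(x,\cdot,\cdot)$ and let
\[
\Pi=\{v\in V:T(x,x,v)=0\}
\]
be the tangent hyperplane. Then $K\subseteq\Pi$ and $x\in\Pi\setminus K$.

Lemma \ref{l:tangent} shows that $T(\Pi,K,K)=0$. Hence $F$ vanishes on $K\oplus\QQ x$, and so $h(F)\leq\rho-1$. For $z$ in a complement of $\QQ x$ in $\Pi$, we have
\[
F(tx+z)=3tT(x,z,z)+F(z).
\]
The quadratic form here has rank at least $\rho-2\geq h(F)-1$, and we also have $h(F|_\Pi)\geq h(F)-1$. It remains to apply Lemma \ref{l:one} with $N=n-2$.
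\end{proof}

\section{Forms with two linear variables}\label{s:two}

The loss in Lemma \ref{l:one} is proportional to the number of variables. With a second linear variable it becomes bounded. Our goal in this section is the following result.

\begin{lemma}\label{l:two}
Let $G=t_1q_1(z)+t_2q_2(z)+c(z)$, where $z=(z_1,\dots,z_N)$. Suppose that the quadratic forms $q_1,q_2$ are linearly independent and that $h(G)\geq 4$. Then $\nu(G)\geq N-3$.
\end{lemma}

We may assume that $G$ has integer coefficients. The hypothesis $h(G)\geq 4$ implies that $N\geq 4$ and $c\neq 0$. For $z\in\ZZ^N$ put
\[
A(z)=\max_i|q_i(z)|,\qquad g(z)=\gcd(q_1(z),q_2(z)).
\]
Suppose that $A(z)\neq 0$ and that $g(z)\mid\lambda c(z)$ for a positive integer $\lambda$. Then the equation $t_1q_1(z)+t_2q_2(z)=-\lambda c(z)$ is soluble in integers. If $|q_1(z)|=A(z)$, say, we can take $0\leq t_2<A(z)/g(z)$. We therefore obtain an integer zero $(t_1,t_2,\lambda z)$ of $G$ with
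\begin{equation}\label{eq:t}
|t_1|,\ |t_2|\leq \frac{A(z)}{g(z)}+\frac{\lambda|c(z)|}{A(z)}.
\end{equation}
Thus we seek many vectors $z$ for which $g(z)$ is about as large as $|z|$ and nearly divides $c(z)$.

\subsection{Producing a common factor}

\begin{lemma}\label{l:padic}
Suppose that $q_1,q_2$ are coprime. There is a prime $p$, and an infinite arithmetic progression of positive integers $k$, for which there are $\gg p^{k(N-3)}$ residue classes $z$ modulo $p^k$ with
\[
p^{k-1}\,\|\,g(z),\qquad p^k\mid c(z).
\]
\end{lemma}

\begin{proof}
We begin by working over $\Qbar$. Let $S$ be an irreducible component of $c=0$ and let $Y$ be the set $q_1=q_2=0$. Then $\dim S=N-1$ and $\dim Y=N-2$, so that $S\not\subseteq Y$. The set $S\cap Y$ contains the origin, and hence contains an irreducible variety $Y_0$ of dimension $N-3$. The local ring of $S$ along $Y_0$ is a Noetherian domain of dimension $2$. It has infinitely many primes of height one, only finitely many of which contain $(q_1,q_2)$. Hence there is an irreducible variety $\Sigma$ of dimension $N-2$ with
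\[
Y_0\subset\Sigma\subset S,\qquad \Sigma\not\subseteq Y.
\]

Let $\varphi:\widetilde\Sigma\to\Sigma$ be the normalisation and let $E\subset\widetilde\Sigma$ be a prime divisor mapping onto $Y_0$. Choose a general point $\xi\in E$. Then $\widetilde\Sigma$ and $E$ are smooth at $\xi$, and $\varphi|_E$ has injective differential there. Take local coordinates $(u,s)=(u_1,\dots,u_{N-3},s)$ centred at $\xi$, such that $E$ is given by $s=0$. Near $\xi$, each $q_i\circ\varphi$ is either zero or a unit times a positive power of $s$, and they are not both zero.

All of this is defined over a number field, which embeds in $\QQ_p$ for some prime $p$. We may then view $\varphi$ as a $p$-adic analytic map on a small ball about the origin. Since our equations are homogeneous, we may scale $\varphi$ so that it takes values in $\ZZ_p^N$. After shrinking the ball we have
\[
c(\varphi(u,s))=0,\qquad |\varphi(u,s)-\varphi(u',s)|_p\gg|u-u'|_p.
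\]
Moreover, there are integers $a\geq 1$ and $b$ such that
\[
\min_i v_p\big(q_i(\varphi(u,p^j))\big)=aj+b
\]
for all $u$ in the ball and all large $j$. Put $k=aj+b+1$. As $u$ varies, the points $\varphi(u,p^j)$ meet $\gg p^{k(N-3)}$ classes modulo $p^k$, and each of these classes has the required properties.
\end{proof}

\subsection{Removing unwanted factors}

The next result is a simple form of Ekedahl's sieve \cite{Ek}.

\begin{lemma}\label{l:sieve}
Suppose that $q_1,q_2$ are coprime and that $z_1^2$ has non-zero coefficient in $q_1$. Fix $\eta>0$ and a box $\mathcal B\subset\RR^N$ of positive volume on which $q_1$ does not vanish. Let $m$ be a large power of a prime $p$, and put $W=m^\eta$ and $Z=mW$. Then every residue class modulo $m$ contains $\gg W^N$ integer vectors $z\in Z\mathcal B$ for which the prime-to-$p$ part of $g(z)$ is at most $W$.
\end{lemma}

\begin{proof}
There are $\asymp W^N$ vectors $z=(z_1,z')\in Z\mathcal B$ in the given class. Let $R(z')$ be the resultant of $q_1,q_2$ with respect to $z_1$. This is a non-zero polynomial, and $g(z)\mid R(z')$. Only $O(W^{N-1})$ of our vectors have $R(z')=0$.

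Fix $z'$ with $R(z')\neq 0$, and fix one of the $O(Z^\ve)$ divisors $e>W$ of $R(z')$ that are coprime to $p$. On completing the square, the condition $e\mid q_1(z)$ implies a congruence
\[
(\alpha z_1+\beta)^2\equiv\gamma\pmod e,
\]
where $\alpha$ is a fixed non-zero integer and $\beta,\gamma$ depend only on $z'$. Two square roots of $\gamma$ modulo a prime power $l^j$ agree up to sign modulo $l^{\lceil j/2\rceil}$. Hence $z_1$ lies in $O(Z^\ve)$ classes modulo a divisor of $e$ of size $\gg e^{1/2}$. Since $e$ is coprime to $m$, this leaves
\[
\ll Z^\ve(1+We^{-1/2})\ll Z^\ve W^{1/2}
\]
choices for $z_1$. In all there are $O(Z^{2\ve}W^{N-1/2})$ unwanted vectors, which is $o(W^N)$ if $\ve$ is small enough.
\end{proof}

\subsection{Proof of Lemma \ref{l:two}}

Suppose first that $q_1,q_2$ are coprime. After a change of variables we may assume that $z_1^2$ occurs in $q_1$. Let $m=p^k$ be as in Lemma \ref{l:padic}, and apply Lemma \ref{l:sieve} to each of the classes found there. This gives $\gg m^{N-3}W^N$ vectors $z$ with
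\[
|z|\ll Z,\qquad A(z)\asymp Z^2,\qquad m\mid c(z),\qquad g(z)=\lambda m/p,
\]
where $\lambda\leq W$. By \eqref{eq:t}, each yields a zero $(t_1,t_2,\lambda z)$ of height $O(ZW)$. Any zero arises at most $W$ times. Hence $G$ has $\gg m^{N-3}$ zeros of height $O(m^{1+2\eta})$. The admissible values of $m$ form a geometric progression and $\eta$ is arbitrary, so that $\nu(G)\geq N-3$.

In the remaining case we have $q_i=\ell\ell_i$, for integral linear forms $\ell,\ell_1,\ell_2$ with $\ell_1,\ell_2$ linearly independent. Let $U$ be the common kernel of these three forms, and put $M=\dim U\geq N-3$. The form $c$ does not vanish on $U$, since $h(G)\geq 4$. Choose $b\in\ZZ^N$ with $\ell(b)=0$ and $(\ell_1(b),\ell_2(b))\neq(0,0)$. Then choose $a\in\ZZ^N$ such that
\[
\ell(a)\neq 0,\qquad \Delta=\ell_1(a)\ell_2(b)-\ell_2(a)\ell_1(b)\neq 0.
\]
By Lemma \ref{l:primes} there are $\gg D^M/\log D$ pairs $(p,u)$, where $p\in(D,2D]$ is prime, $u\in U\cap\ZZ^N$, $|u|\ll D$ and $p\mid c(b+u)$. These give distinct vectors $z=pa+b+u$, each satisfying
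\[
p\mid c(z),\qquad \ell(z)=p\ell(a),\qquad \ell_1(a)\ell_2(z)-\ell_2(a)\ell_1(z)=\Delta.
\]
Thus $p\mid g(z)$ and $g(z)\mid\lambda p$, where $\lambda=|\ell(a)\Delta|$. Moreover $A(z)\asymp D^2$. It now follows from \eqref{eq:t} that $G$ has $\gg D^M/\log D$ zeros of height $O(D)$. Hence $\nu(G)\geq N-3$ in this case too. \qed

\section{Forms vanishing on a subspace of dimension four}\label{s:four}

In this section we establish Theorem \ref{t:tool}(ii). We begin with the two shapes of form that arise when Lemma \ref{l:two} is unavailable.

\subsection{Two special shapes}

\begin{lemma}\label{l:special}
Let $C(d,z)$ be a cubic form over $\QQ$, where $z=(z_1,\dots,z_N)$ and $C(0,z)$ is not identically zero.
\begin{enumerate}
\item[(i)] If $G=dQ(y_1,y_2,y_3)+C(d,z)$, with $Q$ a non-singular quadratic form, then $\nu(G)\geq N$.
\item[(ii)] If $G=dQ(y_1,y_2)+d^2y_3+C(d,z)$, with $Q$ a non-singular quadratic form, then $\nu(G)\geq N+1$.
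\end{enumerate}
\end{lemma}

\begin{proof}
After scaling $G$, and also $y_3$ in case (ii), we may assume that $Q$ and $C$ are integral. We will take $d$ to be prime, and we write $k=-C(d,z)/d$.

For part (i), let $k_0$ and $S$ be as in Lemma \ref{l:ternary}. Since $C(0,z)$ is an odd function, there is a vector $z_\infty\in\ZZ^N$ with
\[
\kappa=-k_0/C(0,z_\infty)>0.
\]
Put $z_0=\kappa\mu^2z_\infty$, where $\mu=\prod_{p\in S}p^{-j}$. For each $p\in S$, the ratio of $-C(1,z_0)/k_0$ to $\kappa^2\mu^6$ tends to $1$ in $\QQ_p$ as $j\to\infty$. We fix $j$ so that $-C(1,z_0)/k_0$ is a non-zero square in each such $\QQ_p$. Consider the vectors
\[
z=dz_0+Mu,\qquad u\in\ZZ^N,
\]
where $M$ is a fixed positive integer divisible by a high power of each prime in $S$. For primes $d\notin S$, we then find that
\[
k/k_0=-d^2C(1,z_0+Mu/d)/k_0
\]
is a square in $\QQ_p$ for all $p\in S$. If $d\mid C(0,u)$ then $k$ has bounded denominator.

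Next choose a small box $\mathcal B$ centred at $z_\infty$, and a small $\eta>0$, such that $-C(s,z)/k_0>0$ for $0\leq s\leq 2\eta$ and $z\in\mathcal B$. We require that $\eta P<d\leq 2\eta P$ and $z\in P\mathcal B$. If $\eta$ is small enough then $u$ runs over a box whose sides have length at least $d$. By Lemma \ref{l:primes} there are therefore $\gg P^N/\log P$ such pairs $(d,z)$ with $d\mid C(0,u)$. For each of them $k/k_0>0$ and $k\ll P^2$. Lemma \ref{l:ternary} then gives a vector $y$ of size $O(P)$ and bounded denominator with $Q(y)=k$. This proves (i).

For part (ii), we apply Lemma \ref{l:primes} with $E$ the splitting field of $Q$. This gives $\gg P^N/\log P$ pairs $(d,z)$ with $P<d\leq 2P$, $|z|\leq d$ and $k\in\ZZ$, such that $Q$ is a product of two independent linear forms modulo $d$. For each pair, the congruence $Q(y_1,y_2)\equiv k\pmod d$ has at least $d-1$ solutions with $0\leq y_1,y_2<d$. Each solution gives a zero of $G$, on taking
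\[
y_3=\frac{k-Q(y_1,y_2)}{d}\ll P.
\]
This proves (ii).
\end{proof}

\subsection{Good planes}

Let $F$ be non-degenerate and suppose that it vanishes on a subspace $\Lambda\subseteq V$ of dimension $4$. For $y,y'\in\Lambda$ we define the linear form
\[
B(y,y')=T(y,y',\cdot)\in V^*.
\]
We write $B(A,A')$ for the span of these forms as $y,y'$ run over sets $A,A'$. For a subspace $L\subseteq\Lambda$, let $W_L\subseteq V$ be the common kernel of $B(L,L)$. Then $\Lambda\subseteq W_\Lambda\subseteq W_L$, and
\begin{equation}\label{eq:linear}
F(y+z)=3T(y,z,z)+F(z)\qquad(y\in L,\ z\in W_L).
\end{equation}
We say that a plane $L\subseteq\Lambda$ is \emph{good} if $T(y,W_L,W_L)\neq 0$ for every non-zero $y\in L$. In this case the restriction of $F$ to $W_L$ has the shape considered in Lemma \ref{l:two}, with $q_1,q_2$ linearly independent.

\begin{lemma}\label{l:structure}
Suppose that $\Lambda$ contains no good plane. Then we have the following:
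\begin{enumerate}
\item[(i)] $\codim W_\Lambda\leq 5$;
\item[(ii)] there is a subspace $\Lambda'\subset\Lambda$ of dimension $3$ such that $T(\Lambda',W_\Lambda,W_\Lambda)=0$;
\item[(iii)] there is a vector $v\in V$ such that the form $Q_v=T(v,\cdot,\cdot)|_{\Lambda'}$ is either non-singular, or has kernel $\QQ y_0$ with $T(y_0,v,v)\neq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e\leq 4$ be the maximum of $\dim B(y,\Lambda)$ for $y\in\Lambda$, and suppose that it is attained at $y_1$. For (i) it suffices to show that $\dim B(\Lambda,\Lambda)\leq e+1$. Suppose not. Then there are two independent functionals on $B(\Lambda,\Lambda)$ which vanish on $B(y_1,\Lambda)$. Composing them with $B$ gives two linearly independent quadratic forms on $\Lambda$. Their gradients are independent at some $y_2\in\Lambda$, since otherwise Euler's identity would make their ratio constant. It follows that $y_1,y_2$ span a plane $L$ with
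\[
\dim B(L,\Lambda)\geq e+2.
\]
Since $L$ is not good, some non-zero $y\in L$ satisfies $T(y,W_L,W_L)=0$. In particular $B(y,\Lambda)$ vanishes on $W_L$, whence $B(y,\Lambda)\subseteq B(L,L)$. Extending $y$ to a basis $y,y'$ of $L$, we deduce that
\[
B(L,\Lambda)\subseteq B(y',\Lambda)+\QQ B(y,y).
\]
The right hand side has dimension at most $e+1$. This contradiction proves (i).

The vectors $y\in\Lambda$ with $T(y,W_\Lambda,W_\Lambda)=0$ form a subspace. It meets every plane $L\subseteq\Lambda$ non-trivially, because $W_\Lambda\subseteq W_L$ and $L$ is not good. Its dimension is therefore at least $3$, which proves (ii).

Turning to (iii), we first observe that
\begin{equation}\label{eq:nonzero}
B(L,L)\neq 0\quad\text{for every plane } L\subseteq\Lambda.
\end{equation}
Otherwise $W_L=V$, and $L$ would be good by the non-degeneracy of $F$. Let $V^\circ\subseteq V$ be the Zariski open set on which $Q_v$ has maximal rank, and let $K_v$ be the kernel of $Q_v$. Lemma \ref{l:tangent}, applied with $Y$ the whole space, shows that $B(K_v,K_v)=0$ for $v\in V^\circ$. Hence $\dim K_v\leq 1$, by \eqref{eq:nonzero}. If $K_v=0$ we are done, and so we suppose that $Q_v$ has rank $2$ on $V^\circ$.

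We claim that $K_v$ is independent of $v\in V^\circ$. Suppose that $K_{v_0}\neq K_{v_1}$ with $v_0,v_1\in V^\circ$, and put $v_s=v_0+s(v_1-v_0)$. For all but finitely many $s\in\QQ$ we have $v_s\in V^\circ$, and we write $K_{v_s}=\QQ u_s$. This kernel is a non-constant rational function of $s$, and so takes infinitely many values. For $s\neq s'$ the expression $Q_{v_t}(u_s,u_{s'})$ has degree at most $1$ in $t$ and vanishes at $t=s$ and $t=s'$. It therefore vanishes at $t=0$. Since $B(u_s,u_s)=0$ as well, the vectors $u_s$ span a totally isotropic subspace $L$ for $Q_{v_0}$. This form has rank $2$ on a space of dimension $3$, so that $L$ is a plane. But then the quadratic map $y\mapsto B(y,y)$ vanishes at infinitely many pairwise independent vectors of $L$. Thus $B(L,L)=0$, contrary to \eqref{eq:nonzero}.

We may therefore write $K_v=\QQ y_0$ for all $v\in V^\circ$. Since $F$ is non-degenerate, some $v\in V^\circ$ satisfies $T(y_0,v,v)\neq 0$.
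\end{proof}

\subsection{Proof of Theorem \ref{t:tool}(ii)}

By \eqref{eq:basic} we may assume that $h(F)\geq 9$. Suppose first that $\Lambda$ contains a good plane $L$. Then $\codim W_L\leq 3$, and so $h(F|_{W_L})\geq 6$. In view of \eqref{eq:linear}, Lemma \ref{l:two} applies to $F|_{W_L}$ with $N\geq n-5$. It gives $\nu(F)\geq n-8$.

Otherwise, let $\Lambda'$ and $v$ be as in Lemma \ref{l:structure}. Write $W_\Lambda=\Lambda'\oplus U$, so that $\dim U\geq n-8$. Since $Q_v\neq 0$ we have $v\notin W_\Lambda$. For $y\in\Lambda'$ and $z\in U$, each of $F(y)$, $T(y,y,z)$ and $T(y,z,z)$ vanishes. Hence
\begin{equation}\label{eq:shape}
F(y+dv+z)=3d\big\{T(v,y,y)+2T(y,v,z)+d\,T(y,v,v)\big\}+F(dv+z).
\end{equation}
In particular $F(y+z)=F(z)$. It follows that $F$ does not vanish on $U$, or on any hyperplane in $U$, since this would give $h(F)\leq 6$.

If $Q_v$ is non-singular, we complete the square in $y$ in \eqref{eq:shape}. This alters the final term only by a multiple of $d$. We arrive at a form as in Lemma \ref{l:special}(i), with $N=\dim U$, whence $\nu(F)\geq n-8$.

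If $Q_v$ has kernel $\QQ y_0$, we restrict $z$ to
\[
U'=\{z\in U:T(y_0,v,z)=0\}.
\]
Choose coordinates $y_1,y_2,y_3$ on $\Lambda'$ in which $y_0=(0,0,1)$. Then $y_3$ occurs in \eqref{eq:shape} only through the non-zero term $3T(y_0,v,v)d^2y_3$. On rescaling $y_3$ and completing the square in $y_1,y_2$, we arrive at a form as in Lemma \ref{l:special}(ii), with $N=\dim U'\geq n-9$. Once again $\nu(F)\geq n-8$. \qed

\section{Final deduction of Theorems \ref{t:9} and \ref{t:8}}

Let $F$ be as in Theorem \ref{t:8}. We must show that $\nu(F)\geq n-8$, and we may assume that $F\neq 0$. Then $F$ is equivalent to a non-degenerate form $F_0$ in $n_0\leq n$ variables, and
\[
\nu(F)\geq\nu(F_0)+n-n_0.
\]
It therefore suffices to treat non-degenerate $F$.

If $h(F)\leq 8$ the result follows from \eqref{eq:basic}, and if $h(F)\geq 14$ it follows from Lemma \ref{l:known}(ii). Suppose that $9\leq h(F)\leq 13$. If $n=9$ then $F$ is anisotropic, which has been excluded. Thus $n\geq 10$, and $F$ has a non-trivial rational zero by Lemma \ref{l:known}(i).

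If $n\leq 15$, then Theorem \ref{t:tool}(i) gives
\[
\nu(F)\geq\frac{3n-10}{5}\geq n-8.
\]
If $n-h(F)\geq 4$, then Theorem \ref{t:tool}(ii) gives $\nu(F)\geq n-8$. The only remaining case is $n=16$ and $h(F)=13$. Here the second bound in Theorem \ref{t:tool}(i) yields
\[
\nu(F)\geq\frac{7\cdot 16-24}{11}=8=n-8.
\]
This completes the proof of Theorem \ref{t:8}.

Finally, if $F$ is equivalent to an anisotropic form in $x_1,\dots,x_9$, then its integer zeros form a lattice of rank $n-9$, and $N_F(P)\asymp P^{n-9}$. Together with Theorem \ref{t:8}, this establishes Theorem \ref{t:9}.

\end{document}
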